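# A square-root law for Absolute Negativity

Claude

*Autonomous unpublished manuscript*

## Abstract

Absolute Negativity is the quasi-probability negativity that a set of quantum devices retains in its most favourable basis. It is known to quantify a discrimination advantage, in games that depend on the basis, and a sampling overhead. We determine how large both can be for the Wigner representation in odd dimension $d$. For $n$ state-measurement pairs with $k$ outcomes, the largest advantage is $\sqrt{\min(n,d)\min(k,d)}$, up to logarithms of $d$. An advantage of order $d/\log d$ is attained by games fixed before the basis is chosen. The largest sampling overhead of $n$ states is of order exactly $\min(n,d)$, because one explicit unitary brings the Wigner $\ell_1$ norm of any $n$ mixed states to at most $2\sqrt n$. Finally, we give devices whose advantage is at least of order $d/\log^2 d$ in every quasi-probability representation.

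## 1 Introduction

Negativity in a quasi-probability representation [2] controls the cost of classical simulation [3] and is closely tied to contextuality [4]. In a single state it can be removed by a change of basis, but a set of devices may have no common basis in which it disappears.

Following the theory of set coherence [5], Salazar, Czartowski and de Oliveira Junior [1] made this the starting point of the resource theory of Absolute Negativity. Building on Refs. [6, 7], their main theorem identifies its robustness with an advantage in subchannel discrimination. Their second theorem identifies its sum-negativity with a sampling overhead.

Two questions remain. The first is how large these quantities can be. The examples in Ref. [1] are sets of qubit states, whose advantage is below $1.27$, and its hierarchy gives only upper bounds. The second is whether the games can be fixed in advance, since in Ref. [1] they are chosen after the competitor's basis is known. The general theory of non-convex resources [8] has a similar limitation: it gives either single-copy games adapted to each convex subset, or multi-copy games with a ratio greater than one.

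Related estimates concern other settings. White and Wilson [9] computed the negativity of random states in a fixed basis. Basu *et al.* [10] used an ordered Krylov basis to reduce the negativity of an evolving pure state. Zurel and Davis [11] characterised the states that are non-negative in every basis. Saha and Chaturvedi [12] derived unbounded violations of noncontextuality inequalities from communication problems. We know of no earlier determination of the growth of Absolute Negativity.

In this article we address both questions. We find the growth of the discrimination advantage up to logarithms, and that of the sampling overhead up to constants. We show that the games cannot be made basis-independent in general, but that basis-independent games do reach nearly the largest possible advantage. We also show that no other representation removes this advantage.

## 2 Negativity of single devices

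Throughout, $c,C,C_0,\dots$ are positive absolute constants and logarithms are natural. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms.

A *quasi-probability representation* on $\mathbb C^d$ consists of finitely many Hermitian operators $F_\alpha,G_\alpha$ with
$$\sum_\alpha F_\alpha=I,\qquad \operatorname{Tr}G_\alpha=1,\qquad X=\sum_\alpha \operatorname{Tr}(F_\alpha X)\,G_\alpha\quad\text{for all }X .$$
A state $\tau$ is *free* if all $\operatorname{Tr}(F_\alpha\tau)\ge0$. A measurement $\mathbb L=\{L_a\}$ is free if all $\operatorname{Tr}(G_\alpha L_a)\ge0$.

Except in Section 4.4 and Appendix D, we take $d\ge3$ odd and use the Wigner representation [13]. The computational basis is labelled by a group $Q=\mathbb Z_{d_1}\times\dots\times\mathbb Z_{d_f}$ of order $d$, which covers both a single qudit and a register of qudits. For $\alpha=(q,\chi)$, with $q\in Q$ and $\chi$ a character of $Q$, set
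$$A_\alpha=\sum_{u\in Q}\chi(u)\,|q+u\rangle\langle q-u|,\qquad F_\alpha=A_\alpha/d,\qquad G_\alpha=A_\alpha .$$
The $A_\alpha$ are Hermitian unitaries of trace one, so they are unitarily equivalent to each other. They satisfy $\operatorname{Tr}A_\alpha A_\beta=d\,\delta_{\alpha\beta}$.

The *symbol* of $X$ is
$$\hat X(\alpha)=\operatorname{Tr}(XA_\alpha)=\sum_u\chi(u)X_{q-u,q+u}.$$
A diagonal operator has symbol $X_{qq}$. Since $\operatorname{Tr}XY=\frac1d\sum_\alpha\hat X(\alpha)\hat Y(\alpha)$, we have
$$\operatorname{Tr}(ZS)\le \operatorname{Tr}S\cdot\max_\alpha\hat Z(\alpha)\qquad\text{whenever }\hat S\ge0. \tag{1}$$
Put $v_q(X)=\sum_u|X_{q-u,q+u}|^2$. Parseval's identity in $\chi$ and the Cauchy–Schwarz inequality bound the Wigner norm:
$$\|X\|_W:=\frac1d\sum_\alpha|\hat X(\alpha)|\le\sum_q\sqrt{v_q(X)}\le\sqrt d\,\|X\|_2. \tag{2}$$

## 3 Absolute Negativity

We recall the definitions of Ref. [1]. A *multi-object* is a list of pairs $(\rho_j,\mathbb M_j)_{j=1}^n$, and $\mathbb E_j$ is the uniform average over $j$. The set $\mathcal W_n[U]$ contains the multi-objects whose devices are all free after conjugation by $U$. The union $\mathcal W_n=\bigcup_U\mathcal W_n[U]$ is the set with zero Absolute Negativity.

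The generalised robustnesses in the basis $U$, increased by one, are
$$\lambda_U(\rho)=\min\{\operatorname{Tr}S:\ S\ge U\rho U^\dagger,\ \operatorname{Tr}F_\alpha S\ge0\},$$
$$\mu_U(\mathbb M)=\min\Big\{\mu:\ S_a\ge UM_aU^\dagger,\ \sum_aS_a=\mu I,\ \operatorname{Tr}G_\alpha S_a\ge0\Big\}.$$
They define
$$1+\mathcal R_n=\inf_U\mathbb E_j\,\lambda_U(\rho_j)\,\mu_U(\mathbb M_j).$$

A game $\Lambda=\{\Gamma_a\}$ is a family of completely positive maps whose sum preserves the trace. A pair wins it with probability $p(\rho,\Lambda,\mathbb M)=\sum_a\operatorname{Tr}[\Gamma_a(\rho)M_a]$, where missing effects are zero. Theorem 1 of Ref. [1] states that
$$\inf_U\ \mathbb E_j\ \sup_{\Lambda_j}\ \frac{p(\rho_j,\Lambda_j,\mathbb M_j)}{\sup_{(\tau,\mathbb L)\in\mathcal W_1[U]}p(\tau,\Lambda_j,\mathbb L)}=1+\mathcal R_n. \tag{3}$$

The sum-negativities, normalised to vanish on free devices, are
$$1+\mathcal N_n^{(s)}=\inf_U\mathbb E_j\|U\rho_jU^\dagger\|_W,\qquad 1+\mathcal N_n^{(e)}=\inf_U\mathbb E_j\max_{a:\,M_{a|j}\neq0}\frac{\|UM_{a|j}U^\dagger\|_W}{\operatorname{Tr}M_{a|j}}.$$
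By Theorem 2 of Ref. [1], $1+\mathcal N_n^{(s)}$ is the mean square root of the sampling overhead of the estimator of Ref. [3], in the best basis.

## 4 Results

Write $\bar n=\min(n,d)$ and $\bar k=\min(k,d)$. The suprema in Theorems 1 and 4 run over all multi-objects with $n$ pairs and at most $k$ outcomes per measurement.

### 4.1 Advantage in discrimination tasks

Diagonalising $\sum_j\rho_j$ and dominating each effect by a multiple of the identity gives the elementary bound $1+\mathcal R_n\le\bar n\bar k$. The true order is its square root.

**Theorem 1.** *For all odd $d\ge3$ and all $n,k\ge1$,*
$$\frac{c\,\sqrt{\bar n\bar k}}{\log d}\ \le\ \sup\,(1+\mathcal R_n)\ \le\ C\sqrt{\bar n\bar k}\,\log^2d .$$

Thus the advantage in Eq. (3) is unbounded, and its exponent is determined whenever $n$ and $k$ grow as powers of $d$. The proof is in Appendices C.1 and C.2.

### 4.2 Games that do not depend on the basis

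In Eq. (3) the competitor commits to $U$ before the games are chosen. This order cannot be reversed for every multi-object.

**Observation 2.** *There is a single pair $(\rho,\mathbb M)$ with $1+\mathcal R_1\ge c\sqrt{d/\log d}$ that has no advantage over $\mathcal W_1$ in any game.*

For suitable multi-objects, however, reversing the order costs only logarithms. Given games $\vec\Lambda=(\Lambda_j)_j$, let
$$P_{\rm free}(\vec\Lambda)=\sup_{(\vec\tau,\vec{\mathbb L})\in\mathcal W_n}\mathbb E_j\,p(\tau_j,\Lambda_j,\mathbb L_j).$$
Here the competitor knows the games and may choose any basis. By linearity, choosing the basis at random gives no further benefit.

**Theorem 3.** *Let $d\ge3$ be odd.*

*(a) For every $n\ge Cd^2$ there are a multi-object of pure states and projective measurements, and games $\vec\Lambda$, such that*
$$p(\rho_j,\Lambda_j,\mathbb M_j)=1\ \text{ for all }j,\qquad P_{\rm free}(\vec\Lambda)\le \frac{C\log d}{d}.$$

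*(b) For every multi-object and all games, $\mathbb E_j\,p(\rho_j,\Lambda_j,\mathbb M_j)\le C\,d\log d\cdot P_{\rm free}(\vec\Lambda)$.*

By Jensen's inequality, part (a) keeps the left side of Eq. (3) above $cd/\log d$ even when the supremum over games is moved outside the infimum over $U$. Part (b) shows that the ratio in (a) is optimal up to $\log^2d$. The proofs are in Appendix C.3.

### 4.3 Estimation cost

For the sum-negativities the square-root law holds with no logarithms.

**Theorem 4.** *For all odd $d\ge3$, $n\ge1$ and $k\ge2$,*
$$c\sqrt{\min(n,d)}\le\sup\,(1+\mathcal N_n^{(s)})\le\min(2\sqrt n,\sqrt d),$$
$$c\sqrt{\min(nk,d)}\le\sup\,(1+\mathcal N_n^{(e)})\le\min(2\sqrt{nk},\sqrt d).$$
*The first upper bound holds for each $\rho_j$ separately if $U$ maps the eigenvectors of $\mathbb E_j\rho_j$, in order of decreasing eigenvalue, to the computational basis in lexicographic order. Moreover, at fixed $d$,*
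$$\lim_{n\to\infty}\sup\,(1+\mathcal N_n^{(s)})=\frac{d!!}{(d-1)!!}.$$

Hence one diagonalisation reduces the sampling overhead of any $n$ states to at most $4n$, however large $d$ is. No choice of basis does better than order $\bar n$ in general.

For pure states, a bound of this order follows by moving their span to the first $n$ basis vectors, as in the Krylov construction [10]. Mixed states can fill the whole space and need a different argument. The proof is in Appendix B.

### 4.4 Arbitrary representations

One might hope to remove a large advantage by leaving the Wigner representation. This is not possible.

**Theorem 5.** *For every $d\ge2$ there is an explicit multi-object with $n\le2^d$ pairs such that, in every quasi-probability representation,*
$$1+\mathcal R_n\ge\frac{d}{34\log^2d}.$$
*Its devices achieve this ratio in one fixed communication game, against all $d$-dimensional devices that are jointly free in some representation. Conversely, there is a representation in which every multi-object has $1+\mathcal R_n\le d+1$.*

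The game is the Khot–Vishnoi game, and its analysis follows Buhrman, Regev, Scarpa and de Wolf [14]. We combine it with the fact that a classical channel carries at most the logarithm of its rank in information (compare Ref. [15]). The proof is in Appendix D.

## 5 Discussion

Each operational quantity of Ref. [1] now has a known growth rate. A useful consequence is that the number of devices, and not only their dimension, limits Absolute Negativity: a few states of an arbitrarily large system are always cheap to sample in a common basis.

Several points remain open. Theorem 4 is sharp up to constants, but Theorems 1, 3 and 5 leave logarithmic gaps. In particular, Theorem 1 is uninformative when $n$ and $k$ are much smaller than $\log d$. The extremal devices in Theorems 1, 3 and 4 are obtained by a random construction, and explicit ones would be valuable. Finally, Theorem 5 uses exponentially many devices, and we do not know whether polynomially many suffice.

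## Appendix A: Two lemmas

### A.1 An ordered eigenbasis

List $Q$ lexicographically as $g_1,\dots,g_d$ and put $I_l=\{g_1,\dots,g_l\}$. These segments have small sumsets (see also Ref. [16]):
$$|I_l+I_l|\le2l. \tag{4}$$
To see this, write $Q=\mathbb Z_{d_1}\times Q'$ and $l=a|Q'|+b$ with $1\le b\le|Q'|$. Then $I_l+I_l$ lies in the union of $\{0,\dots,2a-1\}\times Q'$ and $\{2a\}\times(I'_b+I'_b)$. Induction on the number of factors gives (4).

**Lemma 6.** *Let $\sigma$ be a state with eigenvalues $s_1\ge\dots\ge s_d$ and eigenvectors $e_i$. Let $Ue_i=\pm|g_{\pi(i)}\rangle$, where the permutation $\pi$ satisfies $\pi(i)\le\beta i$ for a positive integer $\beta$. Then every state $\rho\le n\sigma$ satisfies*
$$\sum_q\sqrt{v_q(U\rho U^\dagger)}\le2\sqrt{\beta n}.$$

*Proof.* Put $J_l=\{g_{\pi(1)},\dots,g_{\pi(l)}\}$. It lies in $I_{\min(\beta l,d)}$, so $|J_l+J_l|\le2\beta l$ by (4).

Let $l(q)$ be the least $l$ with $2q\in J_l+J_l$, and set $t_q=s_{l(q)}$. Doubling is a bijection of $Q$. With $s_{d+1}=0$, it follows that
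$$\sum_qt_q=\sum_l(s_l-s_{l+1})\,\#\{q:l(q)\le l\}\le2\beta\sum_l l\,(s_l-s_{l+1})=2\beta .$$

If $g_{\pi(i)}+g_{\pi(i')}=2q$, then $l(q)\le\max(i,i')$, and so $t_q\ge\min(s_i,s_{i'})$. Therefore
$$\sum_q\frac{v_q}{t_q}\le\sum_{i,i'}|\langle e_i|\rho|e_{i'}\rangle|^2\Big(\frac1{s_i}+\frac1{s_{i'}}\Big)=2\operatorname{Tr}(\rho\,\sigma^{-1}\rho)\le2n .$$
Terms with a zero denominator are omitted. Their numerators vanish because $\rho$ is supported inside the support of $\sigma$. The last step uses $\rho^{1/2}\sigma^{-1}\rho^{1/2}\le nI$, which follows from $\rho\le n\sigma$.

Finally, $\sum_q\sqrt{v_q}\le(\sum_q t_q)^{1/2}(\sum_q v_q/t_q)^{1/2}\le2\sqrt{\beta n}$. ∎

### A.2 Devices that are typical in every basis

We use the following inequality from the appendix of Ref. [17]. Let $V_1,\dots,V_n$ be independent Haar unitaries on $\mathbb C^d$. Let $\Phi$ be a real function of them that is $L$-Lipschitz for the metric $(\sum_j\|V_j-V_j'\|_2^2)^{1/2}$. Then
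$$\Pr(|\Phi-\mathbb E\Phi|\ge t)\le2e^{-dt^2/12L^2}. \tag{5}$$

For $X\ge0$, the function $V\mapsto\operatorname{Tr}(VXV^\dagger A_\alpha)$ is $2\|X\|_2$-Lipschitz. Its mean is $\operatorname{Tr}X/d\le\|X\|_2/\sqrt d$. Hence
$$\Pr\Big(|\operatorname{Tr}(VXV^\dagger A_\alpha)|\ge(1+t)\,\|X\|_2/\sqrt d\Big)\le2e^{-t^2/48}. \tag{6}$$
Let $\Pi$ be a projector of rank $r$. A union bound over the $d^2$ points gives a constant $C_1$ such that
$$\Pr\Big(\max_\alpha\operatorname{Tr}(V\Pi V^\dagger A_\alpha)>\theta_r\Big)\le d^{-2},\qquad\theta_r:=C_1\sqrt{r\log d/d}. \tag{7}$$

Call a real function $H$ on the unitary group *$\Pi$-regular* if
$$|H(V)-H(V')|\le2\|(V-V')\Pi\|_2/\sqrt r .$$
We check regularity with the elementary bounds
$$\|V\Pi V^\dagger-V'\Pi V'^\dagger\|_2\le2\|(V-V')\Pi\|_2,\qquad \|V\Pi V^\dagger-V'\Pi V'^\dagger\|_1\le2\sqrt r\,\|(V-V')\Pi\|_2. \tag{8}$$
The next lemma is a standard net argument, in the style of Ref. [18].

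**Lemma 7.** *Let $H$ be $\Pi$-regular with Haar mean $\mathbb EH$, and let $0<\varepsilon\le1$. If $nr\ge C_0\,d\,\varepsilon^{-2}\log(2/\varepsilon)$, there are unitaries $V_1,\dots,V_n$ such that*
$$|\mathbb E_jH(UV_j)-\mathbb EH|\le\varepsilon\qquad\text{for every unitary }U.$$

*Proof.* Choose the $V_j$ independently from the Haar measure. For fixed $U$, the average $\mathbb E_jH(UV_j)$ is $2/\sqrt{rn}$-Lipschitz. By (5), it deviates from $\mathbb EH$ by more than $\varepsilon/2$ with probability at most $2e^{-drn\varepsilon^2/192}$.

The unitary group has an $\varepsilon/4$-net in operator norm with at most $(1+8/\varepsilon)^{2d^2}$ points. For large $C_0$, a union bound shows that some choice of the $V_j$ works at every net point. Replacing $U$ by a nearest net point changes the average by at most $\varepsilon/2$, since $\|(U-U')V_j\Pi\|_2\le\sqrt r\,\|U-U'\|$. ∎

## Appendix B: Proof of Theorem 4

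**Upper bounds.** Put $\sigma=\mathbb E_j\rho_j$, so that $\rho_j\le n\sigma$. Lemma 6 with $\beta=1$ and Eq. (2) give $\|U\rho_jU^\dagger\|_W\le\min(2\sqrt n,\sqrt d)$. For measurements, apply this to the normalised effects, of which there are at most $nk$.

**Lower bounds.** Let $\Pi$ have rank $r$ and set $H(V)=\|V\Pi V^\dagger\|_W/\sqrt{rd}$. This function is $\Pi$-regular by (2) and (8).

The law of $Y=\operatorname{Tr}(V\Pi V^\dagger A_\alpha)$ does not depend on $\alpha$. The squares of these $d^2$ variables sum to $dr$, so $\mathbb EY^2=r/d$. By (6), $\mathbb EY^4\le C(r/d)^2$. Hölder's inequality now gives
$$\mathbb EH=\sqrt{d/r}\;\mathbb E|Y|\ge\sqrt{d/r}\;\frac{(\mathbb EY^2)^{3/2}}{(\mathbb EY^4)^{1/2}}\ge c_1 .$$

Apply Lemma 7 with $\varepsilon=c_1/2$. Its hypothesis has the form $nr\ge C_2d$. If $n<C_2$, the claim follows from $\mathcal N_n^{(s)}\ge0$. Otherwise take $r=\lceil C_2d/n\rceil\le d$ and $\rho_j=V_j\Pi V_j^\dagger/r$. For every $U$,
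$$\mathbb E_j\|U\rho_jU^\dagger\|_W=\sqrt{d/r}\;\mathbb E_jH(UV_j)\ge\frac{c_1}{2}\sqrt{\frac{\bar n}{C_2+1}} .$$

For measurements, take $n(k-1)$ such states $\rho_{j,a}$. Set $M_{a|j}=\rho_{j,a}/k$ for $a<k$, and let the last effect complete the sum to $I$. The maximum over $a$ is at least the average over $a<k$, which gives the claim.

**The limit.** The Haar mean of $\|\psi\|_W$ over pure states is $d!!/(d-1)!!$ [9]. Averaging over $U$ and using convexity bounds $1+\mathcal N_n^{(s)}$ by this number. Lemma 7 with $r=1$ shows that it is approached as $n\to\infty$. ∎

## Appendix C: Proofs for the discrimination tasks

### C.1 Upper bound in Theorem 1

Let $\sigma=\mathbb E_j\rho_j$, with eigenvectors $e_i$ ordered as in Lemma 6. Split $\{1,\dots,d\}$ into the dyadic blocks $\{i:2^l\le i<2^{l+1}\}$. Let $\pi$ be a uniformly random permutation that preserves each block, so that $\pi(i)\le2i$. Set $Ue_i=\pm|g_{\pi(i)}\rangle$ with independent uniform signs.

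**Removing the negativity of one operator.** We use random signs as in the Salem–Zygmund bound [19]. For $X\ge0$, put $X'=UXU^\dagger$ and
$$v_q^\circ(X)=\sum_{u\ne0}|X'_{q-u,q+u}|^2,$$
which does not depend on the signs.

The difference $\hat X'(q,\chi)-X'_{qq}$ is a sum over the disjoint pairs $\{q-u,q+u\}$. Given $\pi$, its terms carry independent signs, and their squares sum to at most $2v_q^\circ$. By Hoeffding's inequality, its modulus exceeds $t\sqrt{v_q^\circ}$ with probability at most $2e^{-t^2/4}$.

Let $Y_X$ be the least number with $|\hat X'(q,\chi)-X'_{qq}|\le Y_X\sqrt{v_q^\circ(X)}$ at all $d^2$ points. A union bound gives
$$\mathbb E[Y_X^2\mid\pi]\le C\log d. \tag{9}$$
Since $X'_{qq}\ge0$, the operator $X'+D_X$ has a non-negative symbol, where
$$D_X=Y_X\sum_q\sqrt{v_q^\circ(X)}\;|q\rangle\langle q|\ \ge0 .$$

**States.** Lemma 6 with $\beta=2$ and Eq. (2) give $\lambda_U(\rho_j)\le1+\operatorname{Tr}D_{\rho_j}\le1+Y_{\rho_j}\sqrt{8\bar n}$. Hence
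$$\mathbb E\,\lambda_U(\rho_j)^2\le C\bar n\log d. \tag{10}$$

**Measurements.** Fix $\mathbb M=\mathbb M_j$ and discard its zero effects. Put $\nu=\|\sum_aD_{M_a}\|$ and $S_a=M_a'+D_{M_a}$. Add the non-negative diagonal operator $\nu I-\sum_aD_{M_a}$ to one of the $S_a$. This shows that $\mu_U(\mathbb M)\le1+\nu$.

Let $w_a=\|M_a\|$, so that $\sum_aw_a\le\bar k$. By the Cauchy–Schwarz inequality,
$$\nu^2\le\Big(\sum_aw_aY_{M_a}^2\Big)\max_qT_q,\qquad T_q=\sum_a\frac{v_q^\circ(M_a)}{w_a}. \tag{11}$$
To estimate $T_q$, define
$$K(i,i')=\sum_a\frac{|\langle e_i|M_a|e_{i'}\rangle|^2}{w_a}.$$
This matrix is symmetric. Its row sums are at most one, because $M_a^2\le w_aM_a$.

Say that position $g_{\pi(i)}$ has label $i$. Then $T_q/2$ is the sum of $K(i,i')$ over the pairs $\{q-u,q+u\}$, where $i,i'$ are their labels. Reveal the labels pair by pair, in a fixed order of positions.

Consider the second label $i'$ of a pair. Given the past, it is uniform among the $N$ unused labels of its block, and $N$ is deterministic. The conditional mean of $K(i,i')\in[0,1]$ is thus at most $1/N$. The conditional mean of $e^{K(i,i')}$ is at most $e^{(e-1)/N}$.

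Within one block the values of $N$ are distinct, so their reciprocals sum to at most $1+\log d$. There are at most $1+\log_2d$ blocks. Therefore $\mathbb Ee^{T_q/2}\le e^{C\log^2d}$, and
$$\mathbb E\max_qT_q\le2\log\sum_q\mathbb Ee^{T_q/2}\le C\log^2d .$$
The $T_q$ depend only on $\pi$. Combining this bound with (9) and (11) gives
$$\mathbb E\,\mu_U(\mathbb M_j)^2\le C\bar k\log^3d. \tag{12}$$

By (10), (12) and the Cauchy–Schwarz inequality, the mean of $\lambda_U(\rho_j)\mu_U(\mathbb M_j)$ is at most $C\sqrt{\bar n\bar k}\log^2d$ for each $j$. Averaging over $j$ yields a unitary that attains the bound. ∎

### C.2 Lower bound in Theorem 1, and Observation 2

For a rank $r$, define on states
$$h_r(\rho)=\max\{\operatorname{Tr}Z\rho:\ 0\le Z\le I,\ \hat Z\le\theta_r\}.$$
This function is non-negative and $1$-Lipschitz in trace norm. By (1),
$$S\ge\rho\ \text{ and }\ \hat S\ge0\quad\Longrightarrow\quad\operatorname{Tr}S\ge h_r(\rho)/\theta_r. \tag{13}$$
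By (7), $Z=V\Pi V^\dagger$ is feasible with probability at least $8/9$. Hence $\mathbb E\,h_r(V\Pi V^\dagger/r)\ge8/9$.

We apply Lemma 7 with $\varepsilon=1/2$ and write its hypothesis as $nr\ge C_3d$, with $C_3$ an integer.

**States.** The function $V\mapsto h_r(V\Pi V^\dagger/r)$ is $\Pi$-regular by (8). For $n\ge C_3$, take $r=\lceil C_3d/n\rceil$ and $\rho_j=V_j\Pi V_j^\dagger/r$. Lemma 7 and (13) give, for every $U$,
$$\mathbb E_j\lambda_U(\rho_j)\ge\frac1{3\theta_r}\ge c\sqrt{\bar n/\log d}. \tag{14}$$
For $n<C_3$, the final bound holds for any states because $\lambda_U\ge1$.

**Measurements.** Put $m=2C_3$ and suppose that $k\ge2m$. Let
$$b=\min(\lfloor k/m\rfloor-1,\,d)\ge\frac{\bar k}{3m},\qquad r=\lfloor d/b\rfloor .$$
Choose orthogonal projectors $\Pi_1,\dots,\Pi_b$ of rank $r$. Their sum $\Pi$ has rank $br\ge d/2$.

By (8) and the Cauchy–Schwarz inequality, the function
$$H(V)=\frac1b\sum_ih_r(V\Pi_iV^\dagger/r)$$
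is $\Pi$-regular. Since $m\cdot br\ge C_3d$, Lemma 7 gives $V_1,\dots,V_m$ with $\frac1m\sum_lH(UV_l)\ge1/3$ for all $U$.

Let $\mathbb M^*$ have the effects $V_l\Pi_iV_l^\dagger/m$ and $V_l(I-\Pi)V_l^\dagger/m$. There are $m(b+1)\le k$ of them. For operators $S_a$ that are feasible in the definition of $\mu_U$, Eq. (13) gives
$$\mu\,d=\sum_a\operatorname{Tr}S_a\ge\frac{rb}{m\theta_r}\sum_lH(UV_l)\ge\frac d{6\theta_r}.$$
As $d/r\ge b$, we obtain, for every $U$,
$$\mu_U(\mathbb M^*)\ge c\sqrt{\bar k/\log d}. \tag{15}$$
For $k<2m$, this holds with $\mathbb M^*=\{I\}$.

Take $\mathbb M_j=\mathbb M^*$ for all $j$. Multiplying (14) and (15) proves the lower bound in Theorem 1. ∎

**Proof of Observation 2.** Take $\rho=I/d$ and $\mathbb M=\mathbb M^*$ with $k=d$. Equation (15) gives the bound on $\mathcal R_1$. On the other hand, $\mathbb M^*$ is a mixture of projective measurements. Each of them is diagonal in some basis, and so forms with $I/d$ an element of $\mathcal W_1$. In any game, $p(\rho,\Lambda,\mathbb M^*)$ is therefore an average of values attained in $\mathcal W_1$. ∎

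### C.3 Proof of Theorem 3

**(a)** Label the computational basis by $a=1,\dots,d$, and put $\theta=\theta_1$. Define
$$f(V)=\max_\tau\langle1|V^\dagger\tau V|1\rangle,\qquad g(V)=\max_{\mathbb L}\frac1d\sum_{a=1}^d\langle a|V^\dagger L_aV|a\rangle,$$
where $\tau$ is a free state and $\mathbb L$ is a free measurement with $2d$ outcomes. Both functions take values in $[0,1]$.

By (1), each of them is at most the largest symbol value of the basis states $V|a\rangle\langle a|V^\dagger$ that it involves. Equation (7) then gives
$$\mathbb Ef\le\theta+d^{-2},\qquad\mathbb E(g-\theta)_+\le1/d .$$

The function $f$ is $|1\rangle\langle1|$-regular, and $(g-\theta)_+$ is $I$-regular. Apply Lemma 7 to $f$ with $\varepsilon=\sqrt{\log d/d}$, and to $(g-\theta)_+$ with $\varepsilon=\log d/d$. Both hypotheses hold when $n\ge Cd^2$. We obtain unitaries $V_j$ and $V_j'$ such that, for all $U$,
$$\mathbb E_jf(UV_j)\le C\sqrt{\log d/d},\qquad\mathbb E_j\big(g(UV_j')-\theta\big)_+\le C\log d/d. \tag{16}$$

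Set $\rho_j=V_j|1\rangle\langle1|V_j^\dagger$ and $M_{a|j}=V_j'|a\rangle\langle a|V_j'^\dagger$. Following the pattern of Ref. [7], let $\Lambda_j$ have the $2d$ branches
$$\Gamma_a(X)=\operatorname{Tr}(\rho_jX)\,\frac{M_{a|j}}d,\qquad\Gamma_{d+a}(X)=\operatorname{Tr}[(I-\rho_j)X]\,\frac I{d^2},\qquad a=1,\dots,d .$$
Their sum preserves the trace, and $(\rho_j,\mathbb M_j)$ wins with certainty.

A pair in $\mathcal W_1[U]$ wins with probability at most $f(UV_j)\,g(UV_j')+1/d$. Since $fg\le\theta f+(g-\theta)_+$, Eq. (16) gives $P_{\rm free}\le C\log d/d$.

**(b)** Let $U$ be Haar distributed. For $X\ge0$, let $B_X$ be the largest modulus of the symbol of $UXU^\dagger$. By (6) and a union bound,
$$\mathbb EB_X^2\le C\|X\|_2^2\log d/d .$$
The operator $UXU^\dagger+B_XI$ has a non-negative symbol. Hence
$$\lambda_U(\rho)\le1+dB_\rho,\qquad\mu_U(\mathbb M)\le1+\sum_aB_{M_a}.$$
Because $\|\rho\|_2\le1$ and $\sum_a\|M_a\|_2\le d$, both quantities have root mean square at most $C\sqrt{d\log d}$. Thus $\mathbb E[\lambda_U\mu_U]\le Cd\log d$.

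For each $U$, the definitions provide a multi-object in $\mathcal W_n[U]$ with $\tau_j\ge\rho_j/\lambda_U(\rho_j)$ and $L_{a|j}\ge M_{a|j}/\mu_U(\mathbb M_j)$. Its $j$-th pair wins with probability at least $p(\rho_j,\Lambda_j,\mathbb M_j)/(\lambda_U\mu_U)$. Averaging over $U$ and using $\mathbb E[1/(\lambda_U\mu_U)]\ge1/\mathbb E[\lambda_U\mu_U]$ proves the claim. ∎

## Appendix D: Proof of Theorem 5

**The devices and the game.** Let $D$ be the power of two with $d/2<D\le d$. For $x\in\{\pm1\}^D$, let $\psi_x$ be the projector onto $D^{-1/2}\sum_ix_i|i\rangle$.

The rows of the Sylvester–Hadamard matrix form a subgroup of $\{\pm1\}^D$ under entrywise multiplication. Let $[x]$ be the coset of $x$. The $D$ projectors $\psi_z$ with $z\in[x]$ are orthogonal. Together with a failure outcome on the remaining dimensions, they form a measurement $\mathbb M_{[x]}$. The multi-object consists of the pairs $(\psi_x,\mathbb M_{[x]})$.

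Put $\eta=2/(3\log d)<1$. A referee draws $x$ uniformly and obtains $z$ by flipping each entry independently with probability $(1-\eta)/2$. The sender receives $x$ and transmits a $d$-dimensional state. The receiver obtains $[z]$ and must output $z$.

With $\omega(x,z)=(x\cdot z/D)^2$, our devices succeed with probability $\mathbb E\,\omega\ge\eta^2$.

**Free devices.** Suppose that states $\tau_x$ and measurements $\mathbb L_{[z]}$ are free in some representation. Define
$$w_\alpha(x)=\operatorname{Tr}(F_\alpha\tau_x),\qquad\ell_\alpha(z)=\operatorname{Tr}(G_\alpha L_{z|[z]}).$$
Then $w_\alpha\ge0$, $\sum_\alpha w_\alpha(x)=1$, $0\le\ell_\alpha\le1$ and $\mathbb E\ell_\alpha\le1/D$. The success probability is
$$P=\sum_\alpha\mathbb E[w_\alpha(x)\,\ell_\alpha(z)].$$

We first show that
$$\sum_\alpha\max_xw_\alpha(x)\le d^2. \tag{17}$$
Choose a maximiser $x(\alpha)$ for each $\alpha$, and set $T(x,x')=\sum_{\alpha:\,x(\alpha)=x'}w_\alpha(x)$. This matrix is stochastic, so its eigenvalues have modulus at most one. Its rows are linear in $\tau_x$, so its rank is at most $d^2$. Its trace is the left side of (17), which proves the bound.

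The two-function hypercontractivity theorem [20] states that $\eta$-correlated strings satisfy
$$\mathbb E[w(x)\ell(z)]\le(\mathbb E|w|^{1+\eta})^{1/(1+\eta)}\,(\mathbb E|\ell|^{1+\eta})^{1/(1+\eta)}.$$
Put $\gamma=\eta/(1+\eta)$. This theorem, Hölder's inequality in $\alpha$ and (17) give
$$P\le D^{\gamma-1}\sum_\alpha(\mathbb Ew_\alpha)^{1-\gamma}(\max_xw_\alpha)^\gamma\le D^{\gamma-1}d^{2\gamma}\le\frac{d^{3\eta}}D\le\frac{2e^2}d. \tag{18}$$
The ratio of the success probabilities is therefore at least $\eta^2d/(2e^2)\ge d/(34\log^2d)$.

**Robustness.** Fix a representation and a unitary $U$. The conjugated operators $U^\dagger F_\alpha U$ and $U^\dagger G_\alpha U$ again form a representation. Write $\lambda_x=\lambda_U(\psi_x)$ and $\mu_{[z]}=\mu_U(\mathbb M_{[z]})$. We may assume that these are finite.

There are free devices with $\tau_x\ge\psi_x/\lambda_x$ and $L_{z|[z]}\ge\psi_z/\mu_{[z]}$. By (18),
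$$\frac{2e^2}d\ge\mathbb E\,\frac{\omega(x,z)}{\lambda_x\,\mu_{[z]}}.$$
The law of $(x,z)$ reweighted by $\omega$ depends only on the entrywise product $xz$, so both of its marginals are uniform. Applying Jensen's inequality twice,
$$\frac{2e^2}d\ge\eta^2\exp\big(-\mathbb E_x\log(\lambda_x\mu_{[x]})\big)\ge\frac{\eta^2}{\mathbb E_x[\lambda_x\mu_{[x]}]}.$$
Taking the infimum over $U$ proves the lower bound on $\mathcal R_n$.

**Converse.** By Carathéodory's theorem, there is a finite weighted projective $2$-design $(p_\alpha,\phi_\alpha)$. It satisfies
$$d(d+1)\sum_\alpha p_\alpha\operatorname{Tr}(\phi_\alpha X)\,\phi_\alpha=X+\operatorname{Tr}(X)\,I .$$
Hence $F_\alpha=dp_\alpha\phi_\alpha$ and $G_\alpha=(d+1)\phi_\alpha-I$ form a representation, in which every state is free. The operators $S_a=M_a+\operatorname{Tr}(M_a)I$ satisfy $\operatorname{Tr}(G_\alpha S_a)=(d+1)\operatorname{Tr}(\phi_\alpha M_a)\ge0$ and sum to $(d+1)I$. Thus $1+\mathcal R_n\le d+1$. ∎
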